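\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Mixed weak type inequalities and the Bergman projection]{Mixed weak type inequalities and the Bergman projection of an arbitrary planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the planar domains whose Bergman projection is of weak type $(p,p)$, for every $1\le p<\infty$ and with no assumption on the boundary or on the connectivity. For $p=1$ the condition is the size estimate $|K(w,z)|\le C|w-z|^{-2}$ for the Bergman kernel. It is also equivalent to sparse domination, and to Sawyer's mixed weak type inequality for all $u\in A_1$ and $v\in A_\infty$. For $p>1$ the weak type implies the strong type, and both can be tested on reproducing kernels. In the simply connected case this gives necessary and sufficient conditions for the mixed weak type inequalities on the disc whose weight is the derivative of a conformal map.
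\end{abstract}

\maketitle

\section{Introduction}

The study of mixed weak type inequalities begins with Muckenhoupt and Wheeden \cite{MW77}. They proved on the line that $f\mapsto w\,\mathcal T(f/w)$ is of weak type $(1,1)$ when $w\in A_1$ and $\mathcal T$ is the maximal operator $M$ or the Hilbert transform. Sawyer \cite{S85} considered the form
\begin{equation}\label{eq:Sawyer}
uv\left(\left\{x:\frac{|\mathcal T(fv)(x)|}{v(x)}>\lambda\right\}\right)\le\frac{C}{\lambda}\int|f|\,uv
\end{equation}
and obtained it for $M$ on the line when $u,v\in A_1$. Cruz-Uribe, Martell and P\'erez \cite{CUMP05} extended it to $\mathbb R^n$ and to Calder\'on--Zygmund operators, and Li, Ombrosi and P\'erez \cite{LOP19} reached $u\in A_1$, $v\in A_\infty$. Caldarelli and Rivera-R\'ios \cite{CRR20} developed an approach through sparse domination. Iba\~nez-Firnkorn and Rivera-R\'ios \cite{IFRR} carried it over to operators of H\"ormander type, to their commutators and to spaces of homogeneous type.

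These theorems give sufficient conditions, both on the weights and on the operator. Much less is known about necessity. Even for $\mathcal T=M$ and $uv=1$, the description of the admissible weights was obtained only recently, by Sweeting \cite{Sw}, for the $L^p$ analogue with $p>1$; the case $p=1$ is left open there.

There is a setting in which a mixed inequality is imposed by the geometry. Let $\Omega\subset\C$ be a domain. Its Bergman projection $\Pi=\Pi_\Omega$ is the orthogonal projection of $L^2(\Omega)$ onto the subspace $A^2(\Omega)$ of holomorphic functions, and we write $K$ for its kernel. We say that $\Pi$ is of weak type $(p,p)$ if $\|\Pi f\|_{L^{p,\infty}}\le C\|f\|_{L^p}$ for $f\in L^2\cap L^p(\Omega)$. If $\psi:\D\to\Omega$ is conformal and $v=|\psi'|$, a change of variables turns this estimate into
\begin{equation}\label{eq:mixedD}
v^2\left(\left\{\zeta\in\D:\frac{|\Pi_\D(fv)(\zeta)|}{v(\zeta)}>\lambda\right\}\right)\le\frac{C}{\lambda^p}\int_\D|f|^pv^2,\qquad fv\in L^2(\D).
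\end{equation}
For $p=1$ this is \eqref{eq:Sawyer} with $u=v$, and the measure $v^2$ need not be doubling, or even finite. Green, Stockdale, Sweeting and Wagner \cite{GSSW} used this reformulation to study which simply connected domains have a projection of weak type, by means of conditions of B\'ekoll\'e--Bonami type on $v$. Theirs is the work closest to ours. The strong type on simply connected domains is classical \cite{BB,Be,He,LS}, and McNeal \cite{McN} obtained the weak type $(1,1)$ on several classes of smooth domains by viewing $\Pi$ as a singular integral on a space of homogeneous type.

In this paper we give a necessary and sufficient condition for every $p$ and every planar domain.

\subsection{Results in arbitrary planar domains}

Put $E=\C\setminus\Omega$. Relatively closed polar sets have area zero and are removable for $A^2$ \cite[Chapter 21]{Co}. Hence $\Pi$ does not change if we add to $\Omega$ all the points near which $E$ is polar. If nothing is left of $E$, then $\Pi=0$. There is therefore no loss in assuming that $\Omega$ is \emph{reduced}: $E\neq\emptyset$, and $E\cap B$ is non-polar for every open disc $B$ that meets $E$. All simply connected domains other than $\C$ are reduced. We write
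\[
\delta(z)=\dist(z,E),\qquad D=\diam E\in(0,\infty],
\]
and functions on $\Omega$ are extended by zero to the plane. Our first result concerns the endpoint.

\begin{teo}\label{thm:one}
For a reduced domain $\Omega\subset\C$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\Pi$ is of weak type $(1,1)$.
\item $|K(w,z)|\le C\delta(z)^{-2}$ for all $w,z\in\Omega$.
\item $|K(w,z)|\le C|w-z|^{-2}$ for all $w,z\in\Omega$.
\item There are $C,\gamma>0$ such that every bounded $f$ with bounded support admits a $\gamma$-sparse family $\mathcal S$ of squares with
\[
|\Pi f|\le C\sum_{Q\in\mathcal S}\Big(\frac1{|Q|}\int_Q|f|\Big)\chi_Q\quad\text{a.e.}
\]
\item For all $u\in A_1(\mathbb R^2)$ and $v\in A_\infty(\mathbb R^2)$, and all $f$ with $fv\in L^2(\Omega)$,
\[
uv\left(\left\{z\in\Omega:\frac{|\Pi(fv)(z)|}{v(z)}>\lambda\right\}\right)\le\frac{C_{u,v}}{\lambda}\int_\Omega|f|\,uv,\qquad\lambda>0.
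\]
\end{enumerate}
\end{teo}

Thus, for Bergman projections, sparse domination, which is the hypothesis in \cite{CRR20,IFRR}, is also necessary for the mixed inequalities. No H\"ormander condition is required of the kernel, and $\Omega$ need not be a space of homogeneous type (see Corollary \ref{cor:ext}).

For the next result, recall that $E$ is \emph{uniformly perfect} if there is $\theta\in(0,1)$ such that, for every $a\in E$ and every finite $0<t\le D$, some $b\in E$ satisfies $\theta t\le|a-b|\le t$.

\begin{teo}\label{thm:p}
Let $\Omega\subset\C$ be a reduced domain, $1<p<\infty$ and $q=\max\{p,p'\}$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\Pi$ is of weak type $(p,p)$.
\item $\Pi$ is bounded on $L^p(\Omega)$.
\item $\|K(\cdot,z)\|_{L^q(\Omega)}\le C\delta(z)^{\frac2q-2}$ for all $z\in\Omega$.
\end{enumerate}
The set of exponents $p\in(1,\infty)$ for which these conditions hold is an open interval if $E$ is uniformly perfect, and is $\{2\}$ otherwise.
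\end{teo}

Condition (b) of Theorem \ref{thm:one} is the case $q=\infty$ of (c), so one criterion covers all $1\le p<\infty$. Theorem \ref{thm:p} also shows that in the plane a weak type estimate never holds at a critical exponent $p>1$ where the strong type fails. This is false in $\C^2$: the projection of the Hartogs triangle is of weak type $(4,4)$ and is unbounded on $L^4$ \cite{HW}.

\subsection{Results in simply connected domains}

Let $\Pi^+$ be the integral operator with kernel $|K|$. The B\'ekoll\'e--Bonami class $B_p$ is defined by the $A_p$ condition restricted to the Carleson boxes of $\D$.

\begin{teo}\label{thm:sc}
Let $\psi$ be univalent in $\D$ and $v=|\psi'|$. For $1<p<\infty$, the mixed inequality \eqref{eq:mixedD} holds if and only if $v^{2-p}\in B_p$. For $p=1$ it holds if and only if
\begin{equation}\label{eq:v}
(1-|\zeta|^2)^2\,v(\zeta)\le C\,|1-\bar\zeta\omega|^2\,v(\omega)\qquad\text{for all }\zeta,\omega\in\D.
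\end{equation}
The same is true with $\Pi_\D^+$ in place of $\Pi_\D$.
\end{teo}

\begin{remark}
Condition \eqref{eq:v} involves no averages, and it allows weights that are not integrable, such as the weight $|1-\zeta|^{-2}$ of a half-plane. Univalence is essential, and we do not characterize \eqref{eq:mixedD} for general weights. For example, $v=(1-|\zeta|^2)^{-2}$ satisfies \eqref{eq:v}. But if $fv=\chi_{\{|\zeta|<1/2\}}$, then $\Pi_\D(fv)$ is constant, and \eqref{eq:mixedD} fails for $p=1$ because $v^2(\{v<t\})\simeq t^{3/2}$ for large $t$.
\end{remark}

The paper is organized as follows. Section \ref{sec:prelim} collects tools from real analysis and potential theory. In Section \ref{sec:proofs} we prove Theorem \ref{thm:p} and the equivalence of the first three conditions in Theorem \ref{thm:one}. Section \ref{sec:appl} contains the sparse bound, the mixed inequalities and the proof of Theorem \ref{thm:sc}.

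\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and real variable tools}

Discs are open, and $\mu B$ is the concentric dilate of a disc or square $B$. We write $\|f\|_{s,B}=(\frac1{|B|}\int_B|f|^s)^{1/s}$, with the usual meaning if $s=\infty$. A family of squares is $\gamma$-sparse if there are pairwise disjoint sets $E_Q\subset Q$ with $|E_Q|\ge\gamma|Q|$. Constants $C,c>0$ may depend on $\Omega$ and on the exponents. They do not depend on discs, on functions or on the parameters $\varepsilon,\tau,\lambda,t,N$ below.

Duality and the maximal theorem give, for $c_j\ge0$, $1\le s<\infty$ and discs or squares $B_j$,
\begin{equation}\label{eq:dil}
\Big\|\sum_jc_j\chi_{\mu B_j}\Big\|_{L^s}\le C_{\mu,s}\Big\|\sum_jc_j\chi_{B_j}\Big\|_{L^s}.
\end{equation}
We shall use the following known results, which we state in the form that we need.

\begin{teo}\label{thm:tools}\leavevmode
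\begin{enumerate}[\rm(i)]
\item {\rm(Gehring's lemma \cite[Chapter V]{Gi})} Let $1<q<\infty$ and $F\in L^1(2B_0)$. If $\|F\|_{q,B}\le A\|F\|_{1,2B}$ whenever $2B\subset2B_0$, then $\|F\|_{s,B_0}\le C\|F\|_{1,2B_0}$, with $s>q$ and $C$ depending only on $q$ and $A$.
\item {\rm(\cite[Theorem 3.1]{Sh})} Let $S$ be sublinear and bounded on $L^2(\C)$, and let $2<s<\infty$. Suppose that $\|Sf\|_{s,B}\le C\|Sf\|_{2,8B}$ for every disc $B$ and every $f\in L^2$ vanishing on $9B$. Then $S$ is bounded on $L^\sigma$ for $2<\sigma<s$.
\item {\rm(\cite[Theorem 1.1]{LO})} Suppose that a linear operator $S$ and
\[
\mathcal M_Sf(x)=\sup_{Q\ni x}\|S(f\chi_{\C\setminus12Q})\|_{\infty,Q}
\]
are of weak type $(1,1)$. Then $S$ satisfies the sparse bound in Theorem \ref{thm:one}{\rm(d)}.
\item {\rm(\cite[Theorem 1.7]{CUMP05}, \cite[Theorem 1.2]{LOP19})} Suppose that for every $w\in A_\infty$ we have $\int|Sf|w\le C\int(Mf)w$ for all bounded $f$ with bounded support, with $C$ controlled by the $A_\infty$ constant of $w$. If $u\in A_1$ and $v\in A_\infty$, then $\|(Sf)/v\|_{L^{1,\infty}(uv)}\le C_{u,v}\|f\|_{L^1(u)}$ for those $f$.
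\end{enumerate}
\end{teo}

\subsection{The Green function and the projection onto gradients}

From now on $\Omega$ is reduced. Let $G$ be its Green function, with singularity $-\log|w-z|$, extended by zero when one of the variables lies in $E$. We use the following facts from \cite[Chapters 3 and 4]{Ra}. The function $G$ is symmetric. Each $G(\cdot,z)$ is bounded outside every neighbourhood of $z$ and tends to zero at every regular boundary point. The irregular points form a polar set. For bounded functions, the point $\infty$ may be ignored in the maximum principle.

Regular points are dense in $\partial\Omega$. Indeed, otherwise $B\cap\partial\Omega$ would be polar for some disc $B$ centered on $\partial\Omega$. Then $B\setminus\partial\Omega$ would be connected, hence contained in $\Omega$, and $E\cap B$ would be polar.

Let $\Pc$ be the orthogonal projection of $L^2(\C;\C^2)$ onto the closure of $\nabla C_c^\infty(\Omega)$.

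\begin{lemma}\label{lem:pot}
Let $g:\C\to\C^2$ be bounded, with compact support in $\Omega$, and put
\[
U_g(w)=\frac1{2\pi}\int\nabla_zG(w,z)\cdot g(z)\,dA(z).
\]
Then $U_g$ is bounded, continuous in $\Omega$, harmonic in $\Omega\setminus\supp g$ and zero on $E$, and it tends to zero at regular boundary points. Moreover $U_g\in W^{1,2}_{\rm loc}(\C)$ and $\nabla U_g=\Pc g$.
\end{lemma}

\begin{proof}
The first assertions follow from the properties of $G$, by Harnack's inequality and interior gradient estimates in $z$. Exhaust $\Omega$ by smooth bounded domains $\Omega_n\supset\supp g$, and let $U_n$ be the corresponding potentials. Their Green functions increase to $G$, so the same estimates show that $U_n\to U_g$ pointwise and boundedly. Now $U_n\in W_0^{1,2}(\Omega_n)$ solves $\Delta U_n=\operatorname{div}g$. Hence $\nabla U_n$ is the projection of $g$ onto the closure of $\nabla C_c^\infty(\Omega_n)$, and it converges to $\Pc g$ in $L^2$.
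\end{proof}

Let $\mathcal B$ be the Beurling transform, the unitary Calder\'on--Zygmund operator with $\mathcal B\bar\partial\phi=\partial\phi$. Then $\nabla\phi=\mathcal R\partial\phi$, where $\mathcal R=(I+\mathcal B^{-1},\,i(I-\mathcal B^{-1}))$, and $\frac12\mathcal R$ is an isometry on $L^2$. We define
\[
Tf=\mathcal R(f\chi_\Omega-\Pi f),\qquad f\in L^2(\C).
\]
By Weyl's lemma, $f\chi_\Omega-\Pi f$ is the projection of $f$ onto the closure of $\partial C_c^\infty(\Omega)$. So $Tf$ lies in the range of $\Pc$. For $\phi\in C_c^\infty(\Omega)$, each of the fields $Tf$, $\mathcal Rf$ and $(2f,2if)$ has inner product $4\langle f,\partial\phi\rangle$ with $\nabla\phi$. Therefore
\begin{equation}\label{eq:T}
Tf=\Pc\mathcal Rf=\Pc(2f,2if),\qquad|f\chi_\Omega-\Pi f|\le|Tf|.
\end{equation}
If $Tf=\nabla U$, then $\partial U=f\chi_\Omega-\Pi f$ and $\bar\partial U=\mathcal B^{-1}\partial U$.

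For $z\in\Omega$ let $B_z=B(z,\delta(z)/2)$ and $k_z=|T\chi_{B_z}|$. By Lemma \ref{lem:pot}, $T\chi_{B_z}=\nabla W_z$, where $W_z=U_g$ with $g=(2,2i)\chi_{B_z}$. The mean value property gives
\begin{equation}\label{eq:W}
\Pi\chi_{B_z}=|B_z|K(\cdot,z),\qquad W_z(w)=\tfrac12\delta(z)^2\,\partial_{\bar z}G(w,z)\quad\text{for }w\notin\overline{B_z}.
\end{equation}
These formulas contain Schiffer's classical identity $K(w,z)=-\frac2\pi\partial_w\partial_{\bar z}G(w,z)$. Since $G$ is real, they also show that
\begin{equation}\label{eq:GG}
|\nabla_w\nabla_zG(w,z)|\le C\delta(z)^{-2}k_z(w),\qquad w\in\Omega\setminus\overline{B_z}.
\end{equation}

For $2\le q\le\infty$ we denote by $(K_q)$ the condition $\|K(\cdot,z)\|_{L^q}\le C\delta(z)^{2/q-2}$. For $2<q<\infty$, $(K_{q,\infty})$ is the same condition with the $L^{q,\infty}$ norm. By \eqref{eq:W}, $(K_2)$ always holds, boundedness on $L^q$ implies $(K_q)$, and the weak type $(q,q)$ implies $(K_{q,\infty})$. By interpolation with $(K_2)$, either condition implies $(K_s)$ for $2<s<q$.

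\subsection{Harmonic functions vanishing on the complement}

For a disc $B$ of radius $r$, let $\Hc(B)$ be the space of continuous functions $U:B\to\C$ that are harmonic in $B\cap\Omega$ and vanish on $B\cap E$. For such $U$, the function $|U|$ is subharmonic in $B$. Also $U\in W^{1,2}_{\rm loc}(B)$, $\nabla U=0$ a.e.\ on $E$, and Caccioppoli's inequality holds:
\begin{equation}\label{eq:Cacc}
\|\nabla U\|_{2,\mu B}\le C_\mu\,r^{-1}\sup_B|U|,\qquad0<\mu<1.
\end{equation}
To see this for real $U$, test the equation with $\eta^2(\pm U-\tau)^+$, where $\eta$ is a cutoff function, and let $\tau\downarrow0$.

A uniformly perfect set satisfies the capacity density condition \cite{Po}. In that case every boundary point is regular, and there is $\alpha>0$ such that
\begin{equation}\label{eq:Holder}
|U(w)|\le C\Big(\frac{|w-a|}{r}\Big)^\alpha\sup_{B}|U|,\qquad w\in B=B(a,r),
\end{equation}
whenever $a\in E$, $r\le D$ and $U\in\Hc(B)$; see \cite{An}. We record two standard consequences.

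\begin{lemma}\label{lem:basic}
Let $E$ be uniformly perfect.
\begin{enumerate}[\rm(i)]
\item If $B=B(a,r)$, $a\in E$, $r\le D$ and $U\in\Hc(2B)$, then $\sup_B|U|\le Cr\|\nabla U\|_{1,2B}$.
\item If $z\in\Omega$ and $\delta(z)\le D$, then $G(w,z)\le C+\log^+\frac{\delta(z)}{|w-z|}$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By subharmonicity, Poincar\'e's inequality and \eqref{eq:Holder}, for $0<\tau<1$,
\[
\tfrac14\sup_B|U|\le\|U\|_{1,2B}\le\|U\|_{1,\tau B}+C\tau^{-2}r\|\nabla U\|_{1,2B},\qquad\|U\|_{1,\tau B}\le C\tau^\alpha\sup_B|U|.
\]
It suffices to take $\tau$ small.

(ii) Let $m(t)$ be the maximum of $G(\cdot,z)$ on the circle $|w-z|=t$. Then $G(\cdot,z)\le m(t)$ outside that circle. Since $G(w,z)+\log|w-z|$ is subharmonic in $\C$, the function $m(t)+\log t$ is nondecreasing. So it is enough to bound $m(d)$ for $d=\delta(z)$.

Take $a\in E$ with $|a-z|=d$. The function $m(d/2)-G(\cdot,z)$ is nonnegative and superharmonic in the annulus $d/2<|w-z|<2d$. By \eqref{eq:Holder} it is at least $m(d/2)/2$ on $B(a,cd)$. Comparing with the harmonic measure of this small disc in the annulus, we see that it is at least $c'm(d/2)$ on the circle $|w-z|=d$. Hence $m(d)\le(1-c')m(d/2)\le(1-c')(m(d)+\log2)$, and $m(d)\le C$.
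\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Scheme of the proofs}

We first show that any estimate with $p\ne2$ forces $E$ to be uniformly perfect. In that case we put
\[
r_0=\theta D/24\in(0,\infty],\qquad\kappa=32/\theta,
\]
and we say that $(RH_s)$ holds if
\[
\|\nabla U\|_{s,B}\le C\|\nabla U\|_{1,2B}\quad\text{for all discs $B$ of radius at most $r_0$ and all }U\in\Hc(2B).
\]
The passage from such an inequality to $L^p$ estimates follows Caffarelli and Peral \cite{CP} and Shen \cite{Sh}; the latter also proved a converse in Lipschitz domains. That a capacity density condition gives $(RH_s)$ for some $s>2$ goes back to Kilpel\"ainen and Koskela \cite{KK}.

There are two main steps. The first is a decomposition of $\nabla U$ into a superposition of the test functions $k_z$ and a small error of the same kind as $\nabla U$. Absorbing the error, we get $(RH_q)$ from $(K_q)$, even for $q=\infty$. For $p>2$, the weak type gives in this way only an $L^{p,\infty}$ version of $(RH_p)$, to which Gehring's lemma does not apply. The second step uses the decomposition at $N$ stopping levels at once. This produces an input of size $N^{1/p}$ and an output of size $N^{1/2}$, and the discrepancy forces higher integrability.

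\subsection{Lemmata}

\begin{lemma}\label{lem:UP}
If $(K_s)$ holds for some $2<s<\infty$, then $E$ is uniformly perfect.
\end{lemma}

\begin{proof}
Suppose that $a\in E$, $t\le D$, $\tau<1/20$, and that no point of $E$ satisfies $\tau t\le|z-a|\le t$. We must bound $\tau$ from below. Since $t\le D$, some point of $E$ is at distance at least $t/3$ from $a$, and so at distance greater than $t$. Let $b$ be a closest such point, $R=|b-a|$ and $r=\tau t$. Then $\{r\le|z-a|<R\}\subset\Omega$. The point $b$ lies on $\partial\Omega$, and so does some point $a_1$ of $B(a,r)$.

Take a real cutoff function $\eta$, equal to $1$ on $B(a,R/3)$, supported in $B(a,2R/3)$, with $|\nabla\eta|\le C/R$. Let $F=\Pi(\partial\eta)$. Since $\delta\ge R/4$ on the support of $\nabla\eta$, Minkowski's inequality and $(K_s)$ give
\[
\|F\|_{L^s}\le CR^{2/s-1}.
\]
Let $\eta_1$ be a second cutoff function, equal to $1$ on $B(a,2r)$, supported in $B(a,3r)$, with $|\nabla\eta_1|\le C/r$. Then $\eta-\eta_1\in C_c^\infty(\Omega)$, so
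\[
\|F\|_{L^2}^2=\langle\partial\eta,F\rangle=\langle\partial\eta_1,F\rangle\le Cr^{1-2/s}\|F\|_{L^s}\le C\tau^{1-2/s}.
\]
Fix $2<\sigma<s$. H\"older's inequality yields $\|F\|_{L^\sigma}\le C\tau^cR^{2/\sigma-1}$.

Now let $h=\eta-U_{\nabla\eta}$. By \eqref{eq:T}, $\Pc\nabla\eta=T\partial\eta$, so $\partial h=F$. Since $h$ is real, $|\nabla h|=2|F|$ a.e.\ in $\C$. As $h$ is continuous in $\Omega$, Morrey's inequality gives
\[
|h(x)-h(y)|\le C\tau^c,\qquad x,y\in\Omega\cap B(a,2R).
\]
Let $x$ and $y$ tend to regular boundary points close to $a_1$ and $b$ respectively. Then $h(x)\to1$ and $h(y)\to0$, so $1\le C\tau^c$.
\end{proof}

For $q<\infty$, the boundedness of $\mathcal B^{-1}$ and \eqref{eq:W} show that
\begin{equation}\label{eq:kz}
(K_q)\Rightarrow\|k_z\|_{L^q}\le C\delta(z)^{2/q},\qquad(K_{q,\infty})\Rightarrow\|k_z\|_{L^{q,\infty}}\le C\delta(z)^{2/q}.
\end{equation}
For $q=\infty$ we use uniform perfectness instead.

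\begin{lemma}\label{lem:kinfty}
Let $E$ be uniformly perfect and assume $(K_\infty)$. Then $k_z(w)\le C$ for all $z,w\in\Omega$ with $\delta(w)\le D/2$ and $|w-z|\ge\frac34\delta(z)$.
\end{lemma}

\begin{proof}
The function $W=W_z$ is continuous in $\C$ and vanishes on $E$. By \eqref{eq:W}, $\|\partial W\|_{L^\infty}\le C$, and therefore $\|\bar\partial W\|_{BMO}\le C$. Choose $a\in E$ closest to $w$, and let $t=2\delta(w)$ and $B=B(a,t)$. Let $\beta$ be the mean of $\bar\partial W$ on $B$. The John--Nirenberg and Morrey inequalities give
\[
|W(\zeta)-\beta\,\overline{(\zeta-a)}|\le Ct,\qquad\zeta\in\overline B.
\]
Taking for $\zeta$ a point of $E$ with $\theta t\le|\zeta-a|\le t$, we get $|\beta|\le C$. Thus $|W|\le C\delta(w)$ on $B$.

Finally, $\delta(w)\le\frac73|w-z|$ and $\dist(w,B_z)\ge\frac13|w-z|$. So $W$ is harmonic in $B(w,\delta(w)/7)\subset B$, and $|\nabla W(w)|\le C$.
\end{proof}

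We come to the decomposition.

\begin{lemma}\label{lem:dec}
Let $E$ be uniformly perfect and $0<\varepsilon<1/2$. Let $B$ be a disc of radius $r\le r_0$, and let $U\in\Hc(50B)$ satisfy $\|\nabla U\|_{1,50B}\le1$. Then there are $V\in\Hc(2B)$ and a positive measure $\nu$ on $\Omega$ such that
\begin{equation}\label{eq:dec}
|\nabla U(w)|\le C+|\nabla V(w)|+\int k_z(w)\,d\nu(z),\qquad w\in B\cap\Omega,
\end{equation}
and
\[
\|\nabla V\|_{1,2B}\le C\varepsilon^\alpha,\qquad\nu(\Omega)\le C\varepsilon^{-2}.
\]
Moreover, $\nu$-almost every $z$ satisfies $B_z\subset\kappa B$ and $\dist(z,B)\ge\frac34\delta(z)$.
\end{lemma}

\begin{proof}
If $2B\subset\Omega$, then $|\nabla U|\le C$ on $B$ and we take $V=0$, $\nu=0$. Otherwise choose $a\in E\cap2B$, and put $\ell=4r$ and $B'=B(a,\ell)$. Then $2B\subset B'$ and $12B'\subset50B$. By Lemma \ref{lem:basic}(i), $|U|\le Cr$ on $6B'$.

Let $\eta$ be a standard cutoff function, equal to $1$ on $4B'$ and supported in $5B'$, and let
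\[
\rho=-\frac1{2\pi}\,(2\nabla\eta\cdot\nabla U+U\Delta\eta)\chi_\Omega.
\]
By \eqref{eq:Cacc}, $\|\rho\|_{L^2}\le C$ and $\|\rho\|_{L^1}\le Cr$. We claim that
\begin{equation}\label{eq:rep}
\eta(w)U(w)=\int G(w,z)\rho(z)\,dA(z).
\end{equation}
By Lemma \ref{lem:basic}(ii), the functions $G(w,\cdot)$ are uniformly bounded in $L^4(5B')$. Since $G$ is continuous in $w$ off the diagonal, they depend continuously on $w$ in $L^2(5B')$. So the right side of \eqref{eq:rep} is bounded and continuous in $\C$, and it vanishes on $E$. The difference of the two sides is harmonic in $\Omega$, and the maximum principle proves the claim.

Next we move the poles in \eqref{eq:rep} towards $E$. Choose $b\in E$ with $5\ell\le|b-a|\le5\ell/\theta$. Starting from $z\in\Omega\cap5B'\setminus4B'$, travel radially to the circle with center $a$ through $b$, and then counterclockwise towards $b$. Stop at the first point $z^*$ where $\delta\le\varepsilon\ell$, and call the resulting path $\Gamma_z$. It has length at most $Cr$ and lies in $\Omega\cap A$, where
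\[
A=\{\zeta:4\ell\le|\zeta-a|\le5\ell/\theta\}.
\]
Either $\Gamma_z$ is a single point or $\delta\ge\varepsilon\ell$ on it. Every $\zeta\in\Omega\cap A$ satisfies $\delta(\zeta)\le|\zeta-a|$, and hence $B_\zeta\subset\kappa B$ and $\dist(\zeta,B)\ge\frac34\delta(\zeta)$. Define
\[
V(w)=\int G(w,z^*)\rho(z)\,dA(z),\qquad w\in2B'.
\]

If $a^*\in E$ is closest to $z^*$, the disc $B(a^*,\ell)$ is at distance at least $\ell/2$ from $2B'$. For $w\in\Omega\cap2B'$ we have $\delta(w)\le2\ell$, so $G(w,\cdot)\le C$ on that disc by Lemma \ref{lem:basic}(ii). Then \eqref{eq:Holder} gives $G(w,z^*)\le C\varepsilon^\alpha$. It follows that $V\in\Hc(2B')$ and $|V|\le C\varepsilon^\alpha r$. By \eqref{eq:Cacc}, $\|\nabla V\|_{1,2B}\le C\varepsilon^\alpha$.

For $w\in B\cap\Omega$, we obtain from \eqref{eq:rep} and \eqref{eq:GG} that
\[
|\nabla U(w)-\nabla V(w)|\le C\int|\rho(z)|\int_{\Gamma_z}\frac{k_\zeta(w)}{\delta(\zeta)^2}\,|d\zeta|\,dA(z).
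\]
The right side has the form $\int k_\zeta(w)\,d\nu(\zeta)$, where $\nu$ is carried by $\Omega\cap A$ and has mass at most $Cr^2(\varepsilon\ell)^{-2}\le C\varepsilon^{-2}$.
\end{proof}

\begin{lemma}\label{lem:RH}
Let $E$ be uniformly perfect. For $2\le q\le\infty$, $(K_q)$ implies $(RH_q)$. For $2<q<\infty$, $(K_{q,\infty})$ implies
\begin{equation}\label{eq:wRH}
\|\chi_B\nabla U\|_{L^{q,\infty}}\le Cr^{2/q}\|\nabla U\|_{1,2B}
\end{equation}
for all discs $B$ of radius $r\le r_0$ and all $U\in\Hc(2B)$.
\end{lemma}

\begin{proof}
Let $X$ be $L^q$ in the first case, and $L^{q,\infty}$ with an equivalent norm in the second. For $0<\tau<1$, let $R(\tau)$ be the least constant such that
\[
\|\chi_{B\cap\{\delta>\tau r\}}\nabla U\|_X\le R(\tau)\,r^{2/q}\|\nabla U\|_{1,2B}
\]
for all $B$ and $U$ as in the statement. The mean value property shows that $R(\tau)\le C\tau^{-2}<\infty$.

Let $\|\nabla U\|_{1,2B}\le\frac14$. Cover $B$ by a bounded number of discs $B_i$ of radius $r/50$ centered in $B$. Then $\|\nabla U\|_{1,50B_i}\le1$, and we apply Lemma \ref{lem:dec} on each $B_i$. For $\nu$-almost every $z$ we have $\|k_z\chi_{B_i\cap\Omega}\|_X\le Cr^{2/q}$. If $q<\infty$, this follows from \eqref{eq:kz} and $B_z\subset\kappa B_i$. If $q=\infty$, it follows from Lemma \ref{lem:kinfty}, since $\nu=0$ unless $2B_i$ meets $E$. The term $\nabla V$ is estimated by the definition of $R(\tau)$, because $\{\delta>\tau r\}\subset\{\delta>\tau r/50\}$. Summing over $i$, we get
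\[
R(\tau)\le C\big(1+\varepsilon^\alpha R(\tau)+\varepsilon^{-2}\big).
\]
Choose $\varepsilon$ with $C\varepsilon^\alpha\le\frac12$. Then $R(\tau)\le C$, and we let $\tau\downarrow0$.
\end{proof}

The next lemma turns $(RH_s)$ into an estimate for $\Pc$ on all discs. Large discs need a separate argument only when $E$ is compact.

\begin{lemma}\label{lem:glob}
Let $E$ be uniformly perfect and assume $(RH_s)$, where $2<s\le\infty$. Then
\begin{equation}\label{eq:glob}
\|\Pc g\|_{s,B}\le C\|\Pc g\|_{1,8B}
\end{equation}
for every disc $B$ and every $g\in L^2(\C;\C^2)$ vanishing on $8B$. Consequently, $\Pi$ is bounded on $L^\sigma(\Omega)$ for $s'<\sigma<s$.
\end{lemma}

\begin{proof}
Since $\Pc g=\Pc(g\chi_\Omega)$, by density and Fatou's lemma we may assume that $g$ is as in Lemma \ref{lem:pot}. Then $\Pc g=\nabla U$ with $U=U_g\in\Hc(8B)$. Let $r$ be the radius of $B$, and let $C_1\ge8$ be a constant to be fixed below. If $r\le C_1D$, we cover $B$ by a bounded number of discs of radius $\min\{r,r_0\}$ and apply $(RH_s)$. If $2B\subset\Omega$, we use the mean value property.

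Suppose then that $r>C_1D$ and that there is $a\in E\cap2B$, so that $E\subset3B$. Let $H$ be defined as $U_g$ is, with $-\log|w-z|$ in place of $G(w,z)$. It is bounded and continuous in $\C$ and harmonic in $8B$. Put
\[
m=\sup_{4B}|\nabla H|=\max_{\partial(4B)}|\nabla H|,\qquad Y=U-H+H(a).
\]
The function $Y$ is bounded, continuous in $\C$ and harmonic in $\Omega$, and $|Y|\le Dm$ on $E$. Hence $|Y|\le Dm$ everywhere and $|\nabla Y|\le CDm/\delta$ in $\Omega$. On $\partial(4B)$ we have $\delta\ge r$, so
\[
m\le C\|\nabla U\|_{1,8B}+CDm/r.
\]
For $C_1$ large this gives $m\le C\|\nabla U\|_{1,8B}$.

On $B\setminus B(a,2D)$ we have $\delta\ge D$, and so $|\nabla U|\le Cm$. On $B(a,8D)$ we have $|U|\le CDm$. By \eqref{eq:Cacc} and $(RH_s)$, applied on discs of radius $r_0$, it follows that $\|\nabla U\|_{s,B(a,2D)}\le Cm$. This proves \eqref{eq:glob}.

By \eqref{eq:T} and Theorem \ref{thm:tools}(ii), $T$ and $\Pi$ are bounded on $L^\sigma$ for $2<\sigma<s$. The remaining exponents follow because $\Pi$ is self-adjoint.
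\end{proof}

Our last lemma is the substitute for Gehring's lemma announced above.

\begin{lemma}\label{lem:self}
Let $2<p<\infty$, and suppose that $\Pi$ is of weak type $(p,p)$. Then $E$ is uniformly perfect and $(RH_s)$ holds for some $s>p$.
\end{lemma}

\begin{proof}
Condition $(K_{p,\infty})$ holds, so $E$ is uniformly perfect by Lemma \ref{lem:UP}. Define
\[
\Phi(\lambda)=\sup\frac{|\{w\in B:|\nabla U(w)|>\lambda\}|}{|B|},\qquad\omega(t)=\sup_{\lambda\ge t/32}\lambda^p\Phi(\lambda),
\]
where the first supremum is over the discs $B$ of radius $r\le r_0$ and the $U\in\Hc(2B)$ with $\|\nabla U\|_{1,2B}\le1$. By \eqref{eq:wRH}, $\omega$ is bounded.

\emph{Step 1: stopping discs.} Fix such $B$ and $U$, and let $F=|\nabla U|\chi_{\frac32B}$. Covering $\frac32B$ by discs of radius $r/4$, we get
\begin{equation}\label{eq:distF}
|\{F>y\}|\le C\Phi(y/16)|B|,\qquad y>0.
\end{equation}
Let $t\ge t_0=10^6$. For each Lebesgue point $w\in B$ with $F(w)>t$, take the largest disc centered at $w$ on which the mean of $F$ is at least $t$. Its radius is at most $2r/\sqrt t\le r/500$. Vitali's lemma selects pairwise disjoint discs $B_j$ among these such that the $5B_j$ cover almost all of $B\cap\{F>t\}$. By construction,
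\begin{equation}\label{eq:stop}
250B_j\subset\tfrac32B,\qquad\|\nabla U\|_{1,\mu B_j}\le t\quad\text{for }1\le\mu\le250.
\end{equation}
Moreover, by \eqref{eq:distF},
\begin{equation}\label{eq:pack}
\sum_j|B_j|\le\frac2t\int_{\{F>t/2\}}F\le C\omega(t)\,t^{-p}|B|.
\end{equation}

\emph{Step 2: $\omega(t)\to0$ as $t\to\infty$.} Fix $0<\varepsilon<1/2$ and $N\in\mathbb N$. For $1\le n\le N$, let $t_n=2^nt_0$ and let $B_{nj}$ be the discs of Step 1 at level $t_n$. By \eqref{eq:stop}, Lemma \ref{lem:dec} applies to $U/t_n$ on $5B_{nj}$. It gives functions $V_{nj}$ and measures $\nu_{nj}$. Let $\lambda\ge t_N$ be so large that $Ct_N\le\lambda/4$, with the constant $C$ of \eqref{eq:dec}, and put
\[
Z_n=\bigcup_j\{w\in5B_{nj}:t_n|\nabla V_{nj}(w)|>\lambda/4\}.
\]
By \eqref{eq:wRH} for $V_{nj}$ and by \eqref{eq:pack},
\[
|Z_n|\le C\Big(\frac{\varepsilon^\alpha t_n}{\lambda}\Big)^p\sum_j|B_{nj}|\le C\varepsilon^{\alpha p}\lambda^{-p}|B|.
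\]
The set $Z$ of points that belong to at least $N/2$ of the $Z_n$ satisfies the same bound, with $2C$ in place of $C$.

For almost every $w\in B\setminus Z$ with $F(w)>\lambda$, there are at least $N/2$ values of $n$ for which some $j$ satisfies $t_n\int k_z(w)\,d\nu_{nj}(z)\ge\lambda/2$. Let $\nu=\sum_{n,j}t_n^2\nu_{nj}$. Since each $\nu_{nj}$ has mass at most $C\varepsilon^{-2}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:lower}
\Big(\int k_z(w)^2\,d\nu(z)\Big)^{1/2}\ge c\,\varepsilon N^{1/2}\lambda
\end{equation}
at these points.

On the other hand, $T$ is of weak type $(p,p)$, because $\mathcal R$ is bounded on $L^{p,\infty}$. So is its extension to functions with values in a Hilbert space. This is the Marcinkiewicz--Zygmund argument: use independent Gaussians $\gamma_i$, the inequality $(\sum|Tf_i|^2)^{1/2}\le C\,\mathbb E|T\sum\gamma_if_i|$, and the normability of $L^{p,\infty}$. We apply the extension to the $L^2(\nu)$-valued function $w\mapsto(\chi_{B_z}(w))_z$. Recall that $B_z\subset5\kappa B_{nj}$ for $\nu_{nj}$-almost every $z$. Using \eqref{eq:dil} with exponent $p/2$, we obtain
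\begin{align*}
\Big\|\Big(\int k_z^2\,d\nu(z)\Big)^{1/2}\Big\|_{L^{p,\infty}}^p
&\le C\int\Big(\int\chi_{B_z}\,d\nu(z)\Big)^{p/2}
\le C\varepsilon^{-p}\int\Big(\sum_{n,j}t_n^2\chi_{B_{nj}}\Big)^{p/2}\\
&\le C\varepsilon^{-p}\sum_{n=1}^Nt_n^p\sum_j|B_{nj}|\le C\varepsilon^{-p}N|B|.
\end{align*}
In the second line we used that the $B_{nj}$ are disjoint for fixed $n$, that the $t_n$ grow geometrically, and \eqref{eq:pack}. Together with \eqref{eq:lower} and the bound for $|Z|$, this shows that
\[
\limsup_{\lambda\to\infty}\lambda^p\Phi(\lambda)\le C\big(\varepsilon^{\alpha p}+\varepsilon^{-2p}N^{1-p/2}\big).
\]
Since $p>2$, we may let first $N\to\infty$ and then $\varepsilon\to0$.

\emph{Step 3: iteration.} Let $t\ge t_0$ and $\lambda\ge1$. By \eqref{eq:stop} and \eqref{eq:pack},
\[
|B\cap\{F>t\lambda\}|\le\sum_j\Phi(\lambda)|5B_j|\le C\omega(t)\,t^{-p}\Phi(\lambda)|B|.
\]
By Step 2 we can fix $t$ with $C\omega(t)\le\frac12$. Then $\Phi(t\lambda)\le\frac12t^{-p}\Phi(\lambda)$ for all $\lambda\ge1$. Hence $\Phi(\lambda)\le C\lambda^{-p-\sigma}$ with $\sigma=\log2/\log t$, and $(RH_s)$ holds for $p<s<p+\sigma$.
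\end{proof}

\subsection{Proof of Theorem \ref{thm:p}}

For $p=2$ all three conditions hold, so let $p\ne2$. Clearly (b) implies (a). It also implies (c), since by duality $\Pi$ is then bounded on $L^q$.

Assume (c). By Lemma \ref{lem:UP}, $E$ is uniformly perfect. Lemma \ref{lem:RH} gives $(RH_q)$, and Theorem \ref{thm:tools}(i) improves it to $(RH_s)$ for some $s>q$. By Lemma \ref{lem:glob}, $\Pi$ is bounded on $L^\sigma$ for $s'<\sigma<s$. This is an open interval containing $p$, so (b) holds.

Assume (a). If $p>2$, then (b) follows from Lemmas \ref{lem:self} and \ref{lem:glob}. If $p<2$, we use the subharmonicity of $|\Pi f|^{1/2}$ and Kolmogorov's inequality to write
\begin{equation}\label{eq:nec}
|\Pi f(z)|\le\|\Pi f\|_{1/2,B_z}\le C\delta(z)^{-2/p}\|\Pi f\|_{L^{p,\infty}}\le C\delta(z)^{-2/p}\|f\|_{L^p}.
\end{equation}
Taking the supremum over $f\in L^2\cap L^p$ gives $(K_{p'})$, which is (c).

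We have seen that every admissible $p\ne2$ forces $E$ to be uniformly perfect and lies in an open interval of admissible exponents containing $2$. Conversely, let $E$ be uniformly perfect. Since $(K_2)$ holds, Lemma \ref{lem:RH}, Theorem \ref{thm:tools}(i) and Lemma \ref{lem:glob} show that all $p$ near $2$ are admissible. \qed

\subsection{Proof of Theorem \ref{thm:one}: equivalence of (a), (b) and (c)}

Estimate \eqref{eq:nec} is valid for $p=1$, so (a) implies (b). If (c) holds, then (b) is immediate for $w\notin B_z$, and it follows for $w\in B_z$ from the maximum principle.

Assume (b), that is, $(K_\infty)$. By Lemmas \ref{lem:UP}, \ref{lem:RH} and \ref{lem:glob},
\begin{equation}\label{eq:Lip}
\|\Pc h\|_{\infty,B}\le C\|\Pc h\|_{1,8B}\qquad\text{whenever $h\in L^2$ vanishes on }8B.
\end{equation}
We shall use the following dual form of this estimate. \emph{If $g\in L^2$ vanishes outside a disc $B$, there is $\tilde g$ such that}
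\begin{equation}\label{eq:sweep}
|\tilde g|\le C\|g\|_{1,B}\,\chi_{8B},\qquad\Pc\tilde g=\Pc g\quad\text{a.e.\ outside }8B.
\end{equation}
To prove it, consider the subspace of $L^1(8B;\C^2)$ formed by the restrictions of the fields $\Pc h$, with $h$ as in \eqref{eq:Lip}. On it, the functional $\Pc h\mapsto\langle\Pc h,g\rangle$ has norm at most $C\|g\|_{1,B}$. By the Hahn--Banach theorem it is represented by a field $\tilde g$ with the required size. Then $\langle h,\Pc(g-\tilde g)\rangle=\langle\Pc h,g-\tilde g\rangle=0$ for all those $h$, which is \eqref{eq:sweep}.

To prove (c), let $r=|w-z|/16$, $B=B(z,r)$ and $B'=B(w,r)$, so that $8B$ and $8B'$ are disjoint. Let $f$ be the characteristic function of a small disc centered at $z$, normalized in $L^1$, and let $g=(2f,2if)$. Then $\Pi f=K(\cdot,z)$. By \eqref{eq:T}, \eqref{eq:Lip} and \eqref{eq:sweep},
\[
|K(w,z)|\le\|\Pc g\|_{\infty,B'}\le C\|\Pc\tilde g\|_{1,8B'}\le Cr^{-1}\|\tilde g\|_{L^2}\le Cr^{-2}.
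\]

To prove (a), we replace the bad parts of a Calder\'on--Zygmund decomposition by bounded functions, in the spirit of Duong and McIntosh \cite{DM}. Let $g\in L^1\cap L^2(\C;\C^2)$, and let $Q_j$ be the maximal dyadic squares with $\|g\|_{1,Q_j}>\lambda$. Write $g=g_0+\sum_jg_j$ with $g_j=g\chi_{Q_j}$. Then $|g_0|\le\lambda$ a.e.\ and $\sum_j|Q_j|\le\|g\|_{L^1}/\lambda$. Apply \eqref{eq:sweep} to $g_j$ on the disc circumscribed about $Q_j$. We obtain $|\tilde g_j|\le C\lambda\chi_{12Q_j}$. By \eqref{eq:dil}, the series $g^*=g_0+\sum_j\tilde g_j$ converges in $L^2$ and $\|g^*\|_{L^2}^2\le C\lambda\|g\|_{L^1}$. Since $\Pc g=\Pc g^*$ a.e.\ outside $\bigcup_j12Q_j$,
\[
|\{|\Pc g|>\lambda\}|\le C\sum_j|Q_j|+\lambda^{-2}\|g^*\|_{L^2}^2\le\frac C\lambda\|g\|_{L^1}.
\]
So $\Pc$ is of weak type $(1,1)$, and by \eqref{eq:T} so are $T$ and $\Pi$. \qed

\section{Sparse domination and applications}\label{sec:appl}

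\subsection{End of the proof of Theorem \ref{thm:one}}

We show that (b) implies (d). First we lower the exponent in \eqref{eq:Lip} by the usual iteration. Let $f\in L^2$ vanish on $8B$, and put $m(\mu)=\|Tf\|_{\infty,\mu B}$ for $1\le\mu\le2$. This is finite by \eqref{eq:Lip}. If $\mu<\mu'\le2$, we apply \eqref{eq:Lip} to discs centered in $\mu B$ whose radius is $(\mu'-\mu)/8$ times that of $B$, and we get
\[
m(\mu)\le C(\mu'-\mu)^{-2}\,m(\mu')^{1/2}\,\|Tf\|_{1/2,2B}^{1/2}.
\]
Iterating along $\mu_i=2-2^{-i}$ gives $\|Tf\|_{\infty,B}\le C\|Tf\|_{1/2,2B}$.

Now let $f\in L^1\cap L^2$ and let $Q$ be a square. Using the disc circumscribed about $Q$, we find
\begin{align*}
\|\Pi(f\chi_{\C\setminus12Q})\|_{\infty,Q}
&\le C\|T(f\chi_{\C\setminus12Q})\|_{1/2,12Q}\\
&\le C\|Tf\|_{1/2,12Q}+C\|T(f\chi_{12Q})\|_{1/2,12Q}.
\end{align*}
The last term is at most $C\|f\|_{1,12Q}$, by the weak type $(1,1)$ of $T$ and Kolmogorov's inequality. Therefore
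\[
\mathcal M_\Pi f\le C\big(M(|Tf|^{1/2})\big)^2+CMf.
\]
Since $M$ is bounded on $L^{2,\infty}$, the operator $\mathcal M_\Pi$ is of weak type $(1,1)$. Both weak type estimates extend to $L^1$ by density, and Theorem \ref{thm:tools}(iii) gives (d).

Assume (d) and let $w\in A_\infty$. Then $w(Q)\le Cw(E_Q)$ for $Q\in\mathcal S$, and so
\[
\int|\Pi f|\,w\le C\sum_{Q\in\mathcal S}\|f\|_{1,Q}\,w(E_Q)\le C\int(Mf)\,w.
\]
Theorem \ref{thm:tools}(iv) yields (e) when $fv$ is bounded with bounded support. The general case follows by truncation and Fatou's lemma. Finally, (a) is the case $u=v=1$ of (e). \qed

\begin{remark}
The weak type bounds for $\Pi$ and $\mathcal M_\Pi$ are also the input of the sparse domination theorem for commutators in \cite[Section 4.1]{IFRR}. Condition (b) therefore gives access, as well, to the mixed estimates for commutators proved in that paper.
\end{remark}

\subsection{Proof of Theorem \ref{thm:sc}}

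Let $\Omega=\psi(\D)$. We have
\begin{equation}\label{eq:conf}
|K(\psi(\omega),\psi(\zeta))|=\frac1{\pi|1-\bar\zeta\omega|^2v(\omega)v(\zeta)},\qquad\frac14\le\frac{\delta(\psi(\zeta))}{(1-|\zeta|^2)v(\zeta)}\le1,
\end{equation}
the second by Koebe's theorem. Moreover $(\Pi f)\circ\psi=\Pi_\D(\psi'\cdot f\circ\psi)/\psi'$, and the same identity holds for $\Pi^+$ with $v$ in place of $\psi'$. Thus \eqref{eq:mixedD} is the weak type $(p,p)$ of $\Pi$, and its analogue for $\Pi_\D^+$ is the weak type of $\Pi^+$. The second implies the first.

Let $p>1$. By Theorem \ref{thm:p}, \eqref{eq:mixedD} is equivalent to the boundedness of $\Pi$ on $L^p(\Omega)$, that is, of $\Pi_\D$ on $L^p(v^{2-p})$. By the theorem of B\'ekoll\'e and Bonami \cite{BB}, this holds exactly when $v^{2-p}\in B_p$, and in that case $\Pi_\D^+$ is bounded too. In particular, $\Pi^+$ is always bounded on $L^2(\Omega)$.

Let $p=1$. By \eqref{eq:conf}, \eqref{eq:v} is condition (b) of Theorem \ref{thm:one}. It remains to prove that it implies the weak type $(1,1)$ of $\Pi^+$. We claim that
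\begin{equation}\label{eq:submean}
|K(x,y)|\le\frac C{r^2}\int_{\Omega\cap B(y,3r)}|K(x,\cdot)|,\qquad x,y\in\Omega,\quad0<r<|x-y|.
\end{equation}
Choose $z$ on the hyperbolic geodesic from $y$ to $x$ with $|z-y|=r$. If $\delta(z)>2r$, then $B(y,r)\subset\Omega$ and the claim follows from the mean value property. Otherwise use \eqref{eq:conf} for a conformal map that sends $0$ to $z$. The preimages $\omega,\zeta$ of $x,y$ lie on opposite radii, so $|1-\bar\zeta\omega|\ge1$. Hence, by Theorem \ref{thm:one}(c),
\[
|K(x,y)|\le\frac{|K(x,z)|\,|K(z,y)|}{K(z,z)}\le\frac{C\delta(z)^2}{r^2}|K(x,z)|\le\frac C{r^2}\int_{B(z,\delta(z))}|K(x,\cdot)|.
\]
This proves \eqref{eq:submean}, since $B(z,\delta(z))\subset B(y,3r)$.

It follows that $\Pi^+(|f|\chi_B)\le C\|f\|_{1,B}\,\Pi^+\chi_{4B}$ outside $8B$, for every disc $B$. With this estimate in place of \eqref{eq:sweep}, and the $L^2$ boundedness of $\Pi^+$, the Calder\'on--Zygmund argument at the end of Section \ref{sec:proofs} gives the weak type $(1,1)$. \qed

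\subsection{Domains that are not of homogeneous type}

Condition (b) can be checked with a barrier, as in the classical Green function estimates of \cite{GW}. The following corollary allows arbitrarily sharp outward cusps. At a cusp such as $\{0<x<1,\ |y|<e^{-1/x}\}$, area is not a doubling measure on $\Omega$.

\begin{cor}\label{cor:ext}
Let $\Omega$ be a bounded domain. Suppose that, for some $\varrho>0$, every point of $\partial\Omega$ lies on the boundary of a disc of radius $\varrho$ contained in $E$. Then all the conditions of Theorem \ref{thm:one} hold.
\end{cor}

\begin{proof}
The domain is clearly reduced. Given $w\in\Omega$, take the exterior disc at a boundary point closest to $w$, and translate so that it is $B(0,\varrho)$. Then $|w|-\varrho\le\delta(w)$. Comparing $G$ with the Green function of the exterior of this disc,
\[
G(w,z)\le\frac12\log\Big(1+\frac{(|w|^2-\varrho^2)(|z|^2-\varrho^2)}{\varrho^2|w-z|^2}\Big)\le C\,\frac{\delta(w)\,(\delta(w)+|w-z|)}{|w-z|^2}.
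\]
If $|w-z|\ge\delta(z)/4$, then $\delta(w)\le5|w-z|$, and so $G(w,z)\le C\delta(w)/\delta(z)$. For $|w-z|\ge\frac34\delta(z)$, this bound holds throughout $B(w,\delta(w)/20)\times B(z,\delta(z)/20)$. Interior estimates in both variables and Schiffer's identity then give $|K(w,z)|\le C\delta(z)^{-2}$. The maximum principle extends this to the remaining $w$.
\end{proof}

\end{document}
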